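# A short proof of the differential equation approximation for balanced alternative routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luczak proved that, in a fully connected loss network with balanced alternative routing, the distribution of link loads at every node follows a differential equation, with explicit error bounds. We give a short proof of a stronger statement. We compare the empirical distribution of loads on two-link paths directly with the product distribution predicted by the equation. After averaging over one endpoint, the distance between the two satisfies a closed Gronwall inequality.

## 1. The model and the results

### The model

Fix $\lambda,T>0$ and integers $C,d\ge1$ and $n\ge4$. Put $m=n-2$. Each link of the complete graph on $\{1,\dots,n\}$ has capacity $C$. Calls between each pair of nodes $u,v$ arrive at rate $\lambda$, in independent Poisson processes.

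A call uses the link $uv$ if that link is not full. Otherwise it samples nodes $w_1,\dots,w_d\notin\{u,v\}$ independently and uniformly, and selects the first path $u\,w_r\,v$ that minimises the larger of its two link loads. It uses that path if neither link is full, and is lost otherwise. An accepted call holds one unit of capacity on each link of its route for an independent exponential time of mean 1.

A *state* $x$ lists the number of calls on each route, subject to the capacity constraints. The state $X_t$ at time $t$ is a finite Markov chain, started from a fixed state $X_0$. For a state $x$, write

- $x_{uv}$ for the load of the link $uv$;
- $f_{v,k}(x)$ for the number of links at $v$ with load $k$;
- $N_{uv}(x)$ for the number of indirectly routed calls between $u$ and $v$.

For $u\ne v$ and $0\le j,k\le C$, let
$$
P_{uv}(j,k)=\frac1m\,\#\{w\ne u,v:\ x_{uw}=j,\ x_{vw}=k\}.
$$
The matrix $P_{uv}=P_{uv}(x)$ is a probability distribution, and $P_{vu}=P_{uv}^\top$. Its first marginal is denoted by $\mu_{uv}$, so its second is $\mu_{vu}$. Luczak measures the irregularity of a state by $\phi=\max(\phi^1,\phi^2,\phi^3)$, where
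$$
\phi^1=\max_{u\ne v,\,j,k}|P_{uv}(j,k)-\mu_{uv}(j)\mu_{vu}(k)|,\qquad
\phi^2=\max_{u\ne v,\,j}\frac{|f_{u,j}-f_{v,j}|}{m},\qquad
\phi^3=\max_{u\ne v}\frac{N_{uv}}m .
$$

Let $\Delta$ be the set of probability vectors on $\{0,\dots,C\}$, and write $\xi(\le i)=\sum_{k\le i}\xi(k)$. The differential equation is
$$
\dot\xi_t=F(\xi_t),\qquad F_k=J_{k-1}-J_k, \tag{1}
$$
where $J_{-1}=J_C=0$ and, for $0\le j<C$,
$$
\begin{aligned}
J_j(\xi)&=\lambda\xi(j)+\lambda g_j(\xi)-(j+1)\xi(j+1),\\
g_j(\xi)&=2\xi(C)\xi(j)\Big(\xi(\le j)\,\sigma_j(\xi)+\sum_{i=j+1}^{C-1}\xi(i)\,\sigma_i(\xi)\Big),\\
\sigma_j(\xi)&=\sum_{r=1}^d\big(1-\xi(\le j)^2\big)^{r-1}\big(1-\xi(\le j-1)^2\big)^{d-r}.
\end{aligned}
$$
For each $\xi_0\in\Delta$ it has a unique solution, which stays in $\Delta$ (Lemma 1). Put
$$
\delta=\max_{u,j}|f_{u,j}(X_0)-(n-1)\xi_0(j)|,\qquad
E=\sup_{t\le T}\max_{v,k}|f_{v,k}(X_t)-(n-1)\xi_t(k)|.
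$$

### Previous results

For $d=1$, Gibbens, Hunt and Kelly [5] conjectured that the proportions of links with each load converge to a solution of (1). Crametz and Hunt [2] proved this without a rate. Graham and Méléard [6] proved propagation of chaos, with rates for i.i.d. initial loads. The best finite-time result we know for general $d$ is the following.

**Theorem A** (Luczak [8, Theorem 1.1]). *Let*
$$
\gamma^{-1}=2^{25}(d^8+d^4C/\lambda)(8\lambda T+1)^3e^{800d\lambda T},\qquad K=64(\lambda+1)(T+1)d^2(C+1)^3.
$$
*Suppose that $\xi_0\in\Delta$, that $X_0$ has at most $2\lambda\binom n2$ calls, and that*
$$
n\ge\max\big(2^{18}(\lambda+1/\lambda)^4d^4(C+1)^6(T+1/T)^2,\ e^{8/\gamma}\big).
$$
*Then, with probability at least $1-e^{-\frac12\gamma\log^2n}$,*
$$
E\le\Big(\delta+K\big(n\phi(X_0)+3\sqrt n\log n\big)\Big)\,e^{216(\lambda+1)d^2(C+1)^3T}.
$$
*In particular, if $\xi_0(j)=f_{v_0,j}(X_0)/(n-1)$ for some node $v_0$ and all $j$, the same holds with $\delta$ deleted and $n\phi(X_0)$ replaced by $2n\phi(X_0)$.*

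For $d=1$, Theorem 1.2 of [8] replaces $(C+1)^3$ in the exponent by $C+1$. (Its printed statement omits a pair of brackets; see the final remark.)

The proof in [8] develops a concentration inequality for discrete-time chains, verifies its hypotheses by a coupling, and transfers the result to continuous time. It then approximately factorises the expected drift and separately bounds the growth of $\phi^1$, $\phi^2$ and $\phi^3$. Brightwell and Luczak [1] use the same method in equilibrium. We know of no other proof of Theorem A.

### What is new

Throughout, let
$$
\kappa=(\lambda+1)d^2(C+1).
$$

**Theorem B.** *Let $n\ge4$, let $X_0$ be any state, and let $\xi_0\in\Delta$. Put $\psi=\max(\phi^1(X_0),\phi^2(X_0))$. With probability at least $1-n^2(C+1)^2e^{-\log^2n}$,*
$$
E\le\Big(\delta+3(C+1)^2\big(n\psi+2(1+\kappa T)\sqrt n\log n\big)\Big)\,e^{8\kappa T}.
$$

Thus $\phi^3$, the bound on the initial number of calls and the condition $n\ge e^{8/\gamma}$ are all unnecessary. Also, the exponent is linear in $C$ for every $d$.

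*Theorem B implies Theorem A.* The hypothesis on $n$ gives $n\ge(C+1)^2$ and $\log n\ge6$. Since $\gamma<1$, the failure probability is at most
$$
n^3e^{-\log^2n}\le e^{-\frac12\log^2n}\le e^{-\frac12\gamma\log^2n}.
$$
The bound on $E$ follows from $\psi\le\phi(X_0)$, $1+\kappa T\le\kappa(T+1)$ and $K=64\kappa(T+1)(C+1)^2$. The exponent $8\kappa T$ is smaller than both the general exponent and the improved one for $d=1$. In the particular case, $\delta\le n\phi(X_0)\le Kn\phi(X_0)$. ∎

The main contribution is the proof. It follows the classical martingale and Gronwall method of Kurtz [7], in the quantitative style of Darling and Norris [3]. The idea of controlling statistics of two-link paths comes from [2] and [8]. The new step is to control only the quantity
$$
D(x,\xi)=\max_u\frac1{n-1}\sum_{v\ne u}D_{uv},\qquad\text{where}\quad D_{uv}=\|P_{uv}(x)-\xi\xi^\top\|.
$$
Here vectors are columns, and $\|\cdot\|$ is the sum of the absolute values of the entries of a vector or matrix. Comparing with the deterministic matrix $\xi\xi^\top$ handles independence, homogeneity and closeness to $\xi$ in one estimate. Averaging over $v$ removes the need to track $\phi^3$.

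We use only Gronwall's lemma, local existence and uniqueness for differential equations, Doob's maximal inequality, and the standard exponential martingale of a finite Markov chain.

## 2. Jump rates

Let $P$ be a probability distribution on $\{0,\dots,C\}^2$. Define
$$
a_i(P)=1-\sum_{j,k\le i}P(j,k),\qquad
s_i(P)=\sum_{r=1}^d a_i(P)^{r-1}a_{i-1}(P)^{d-r}\quad(0\le i<C),\qquad s_C(P)=0 .
$$
For two such distributions and any function $h$ with values in $[0,c]$,
$$
\Big|\sum hP-\sum hP'\Big|=\Big|\sum\big(h-\tfrac c2\big)(P-P')\Big|\le\tfrac c2\|P-P'\|. \tag{2}
$$
In particular, $|a_i(P)-a_i(P')|\le\frac12\|P-P'\|$. For $i<C$, the quantity $s_i$ is a sum of $d$ products of $d-1$ factors in $[0,1]$. Hence
$$
0\le s_i\le d,\qquad |s_i(P)-s_i(P')|\le\tfrac12d(d-1)\|P-P'\|. \tag{3}
$$

Suppose a call between $u$ and $v$ finds its direct link full. Let $w\ne u,v$ and $i=x_{uw}\vee x_{vw}$, where $\vee$ denotes the maximum. The call is routed through $w$ with probability $s_i(P_{uv})/m$. Indeed, this happens exactly when $i<C$ and, for some $r$, we have $w_r=w$, all earlier paths have maximum load greater than $i$, and all later paths have maximum load at least $i$.

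The link $uv$ can receive a direct call, a call between $u$ and some $w$ routed through $v$, or a call between $v$ and some $w$ routed through $u$. So when $x_{uv}=j$, its load falls by one at rate $j$ and rises by one at rate
$$
b_{uv}=\lambda\mathbf 1_{\{j<C\}}+\frac\lambda m\sum_{w\ne u,v}\Big(\mathbf 1_{\{x_{uw}=C\}}\,s_{j\vee x_{vw}}(P_{uw})+\mathbf 1_{\{x_{vw}=C\}}\,s_{j\vee x_{uw}}(P_{vw})\Big). \tag{4}
$$
For $\xi\in\Delta$ and $\Pi=\xi\xi^\top$, define the corresponding limiting rate
$$
\beta_j(\xi)=\lambda\mathbf 1_{\{j<C\}}+2\lambda\sum_{k=0}^C\Pi(C,k)\,s_{j\vee k}(\Pi). \tag{5}
$$
Since $s_C=0$, both rates vanish when $j=C$. For the same reason, at most one of the two terms in each summand of (4) is nonzero, and the sum in (5) is at most $d\,\xi(C)(1-\xi(C))\le d/4$. So both rates are at most $\lambda(1+d)\le2\lambda d^2$. As $2\lambda d^2+C\le\kappa$, we obtain
$$
b_{uv}+C\le\kappa,\qquad\beta_j(\xi)+C\le\kappa. \tag{6}
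$$

Let $\mathbf e_0,\dots,\mathbf e_C$ be the unit vectors. Define the birth-and-death matrix $Q=Q(\xi)$ by
$$
Q\mathbf e_j=\beta_j(\xi)(\mathbf e_{j+1}-\mathbf e_j)+j(\mathbf e_{j-1}-\mathbf e_j),
$$
omitting terms with coefficient zero. By (6), $\|Q\mathbf e_j\|\le2\kappa$. Hence, for every matrix $B$,
$$
\|QB+BQ^\top\|\le4\kappa\|B\|. \tag{7}
$$
Finally, $s_i(\Pi)=\sigma_i(\xi)$ for $i<C$. Splitting the sum in (5) into $k\le j$ and $k>j$ gives $\beta_j(\xi)\xi(j)=\lambda\xi(j)+\lambda g_j(\xi)$ for $j<C$. Therefore
$$
J_j(\xi)=\beta_j(\xi)\xi(j)-(j+1)\xi(j+1)\quad(0\le j<C),\qquad F(\xi)=Q(\xi)\xi. \tag{8}
$$

**Lemma 1.** *From each point of $\Delta$, equation (1) has a unique solution for all $t\ge0$, and it stays in $\Delta$. Any two such solutions satisfy $\|\xi_t-\eta_t\|_\infty\le e^{6\kappa t}\|\xi_0-\eta_0\|_\infty$.*

*Proof.* Uniqueness holds because $F$ is a polynomial. For existence, regard each $\beta_j$ as a polynomial on $\mathbb R^{C+1}$ and replace it by its positive part in $\dot\xi=Q(\xi)\xi$. The new equation is locally Lipschitz. Its maximal solution satisfies the forward equation of a birth-and-death chain with continuous nonnegative rates, so it stays in $\Delta$. It therefore exists for all time and solves (1).

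For $\xi,\eta\in\Delta$, applying (3) and then (2) to (5) gives
$$
|\beta_j(\xi)-\beta_j(\eta)|\le\lambda\big(d(d-1)+d\big)\|\xi\xi^\top-\eta\eta^\top\|\le2\lambda d^2\|\xi-\eta\|\le2\kappa\|\xi-\eta\|_\infty .
$$
By (6) and (8), each $J_j$ is then $3\kappa$-Lipschitz on $\Delta$ for $\|\cdot\|_\infty$. So $F$ is $6\kappa$-Lipschitz there, and Gronwall's lemma applies. ∎

## 3. The drift

Let $q(x,x')$ be the transition rates of $X$. Its generator is
$$
\mathcal AH(x)=\sum_{x'}q(x,x')\big(H(x')-H(x)\big),
$$
applied entrywise when $H$ is a vector or matrix. By (8), along a solution of (1) the matrix $\Pi=\xi\xi^\top$ satisfies $\dot\Pi=Q\Pi+\Pi Q^\top$. The next lemma compares this with the drift of $P_{uv}$.

**Lemma 2.** *Let $x$ be a state and $\xi\in\Delta$. Write $\Pi=\xi\xi^\top$, $Q=Q(\xi)$ and $D=D(x,\xi)$. For every node $u$,*
$$
\frac1{n-1}\sum_{v\ne u}\big\|\mathcal AP_{uv}(x)-Q\Pi-\Pi Q^\top\big\|\le8\kappa D+\frac{4\kappa}m .
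$$

*Proof.* **Step 1: single links.** Since $n-1\le2m$, for all $u\ne v$ we have
$$
\frac1m\sum_{w\ne u,v}D_{uw}\le2D. \tag{9}
$$
Let $j=x_{uv}$ and $\rho_{uv}=|b_{uv}-\beta_j(\xi)|$. In (4), replace every $P_{uw}$ and $P_{vw}$ by $\Pi$. By (3) and (9), this changes the value by at most $2\lambda d(d-1)D$. The resulting expression is
$$
\lambda\mathbf 1_{\{j<C\}}+\lambda\sum_k\big(P_{uv}(C,k)+P_{vu}(C,k)\big)\,s_{j\vee k}(\Pi).
$$
Now replace $P_{uv}$ and $P_{vu}$ by $\Pi$. This gives $\beta_j(\xi)$, and by (2) it changes the value by at most $\lambda dD_{uv}$. So every link satisfies
$$
\rho_{uv}\le2\lambda d(d-1)D+\lambda dD_{uv}.
$$
Using (9) again, for all $u\ne v$,
$$
\frac1m\sum_{w\ne u,v}\rho_{uw}\le2\lambda d^2D\le\kappa D. \tag{10}
$$

**Step 2: pairs of links.** Put $y_{uw}=\mathbf e_{x_{uw}}$. Then
$$
P_{uv}=\frac1m\sum_{w\ne u,v}y_{uw}y_{vw}^\top,\qquad\|\mathcal Ay_{uw}-Qy_{uw}\|=2\rho_{uw}.
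$$
If a transition takes $(y,z)=(y_{uw},y_{vw})$ to $(y',z')$, then
$$
y'z'^\top-yz^\top=(y'-y)z^\top+y(z'-z)^\top+(y'-y)(z'-z)^\top. \tag{11}
$$
Summed against the transition rates, the first two terms give $(\mathcal Ay)z^\top+y(\mathcal Az)^\top$. This is within $2\rho_{uw}+2\rho_{vw}$ of $Qyz^\top+yz^\top Q^\top$.

The last term of (11) has norm at most 4. It vanishes unless both links change, which happens only when a call starts or ends on the route $u\,w\,v$. The total rate of such transitions, summed over $w$, is at most $\lambda+N_{uv}$. Averaging over $w$ and using (10), we get
$$
\|\mathcal AP_{uv}-QP_{uv}-P_{uv}Q^\top\|\le4\kappa D+\frac{4(\lambda+N_{uv})}m .
$$
By (7) with $B=P_{uv}-\Pi$,
$$
\|\mathcal AP_{uv}-Q\Pi-\Pi Q^\top\|\le4\kappa D_{uv}+4\kappa D+\frac{4(\lambda+N_{uv})}m .
$$
Every call with endpoint $u$ occupies a link at $u$, so $\sum_{v\ne u}N_{uv}\le C(n-1)$. Averaging over $v$ and using $\lambda+C\le\kappa$ proves the lemma. ∎

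## 4. The noise

Define
$$
M_{uv}(t)=P_{uv}(X_t)-P_{uv}(X_0)-\int_0^t\mathcal AP_{uv}(X_s)\,ds .
$$

**Lemma 3.** *Let $0<\varepsilon\le1$. With probability at least $1-n^2(C+1)^2e^{-2m\varepsilon^2}$,*
$$
\|M_{uv}(t)\|\le4(C+1)^2(1+\kappa T)\varepsilon\qquad\text{for all }u\ne v\text{ and }t\le T.
$$

*Proof.* Fix $u,v,j,k$. Let $H=mP_{uv}(j,k)$, and let $W_t$ be the $(j,k)$ entry of $mM_{uv}(t)$. A transition changes at most two links, and each link lies on at most one of the paths $u\,w\,v$. So $H$ jumps by at most 2. It depends on the loads of $2m$ links, so by (6) it jumps at rate at most $2m\kappa$.

For any real function $H$ on a finite Markov chain and any real $\theta$, the process
$$
Z_t=\exp\Big(\theta H(X_t)-\theta H(X_0)-\int_0^t\sum_{x'}q(X_s,x')\big(e^{\theta(H(x')-H(X_s))}-1\big)\,ds\Big)
$$
is a martingale with mean 1 [4, Chapter 4, Lemma 3.2]. Take $\theta=\pm\varepsilon/2$. Since $e^z-1\le z+z^2$ for $|z|\le1$,
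$$
Z_t\ge\exp\big(\pm\tfrac12\varepsilon W_t-2m\kappa T\varepsilon^2\big)\qquad(t\le T).
$$
If $\pm W_t\ge4m(1+\kappa T)\varepsilon$ for some $t\le T$, then $Z_t\ge e^{2m\varepsilon^2}$. By Doob's maximal inequality, this has probability at most $e^{-2m\varepsilon^2}$. As $M_{vu}=M_{uv}^\top$, a union bound over the two signs, the $\binom n2$ pairs and the $(C+1)^2$ entries finishes the proof. ∎

## 5. Proof of Theorem B

Let $\eta_t$ solve (1), starting from the load distribution at node 1, that is, $\eta_0(j)=f_{1,j}(X_0)/(n-1)$. Put $D_t=D(X_t,\eta_t)$.

**Reduction to $D_t$.** Counting each link at $u$ exactly $m$ times shows that $f_{u,k}=\sum_{v\ne u}\mu_{uv}(k)$. Taking marginals does not increase $\|\cdot\|$, so
$$
|f_{u,k}(X_t)-(n-1)\eta_t(k)|\le(n-1)D_t .
$$
Also $(n-1)\|\eta_0-\xi_0\|_\infty\le\delta$. Lemma 1 therefore gives
$$
E\le\delta e^{6\kappa T}+(n-1)\sup_{t\le T}D_t. \tag{12}
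$$

**The initial value.** Since $f_{u,j}=m\mu_{uv}(j)+\mathbf 1_{\{x_{uv}=j\}}$, the number $\mu_{uv}(j)$ is within $1/(n-1)$ of $f_{u,j}/(n-1)$. At time 0, the latter is within $\phi^2(X_0)$ of $\eta_0(j)$. By the definition of $\phi^1$, every entry of $P_{uv}(X_0)-\eta_0\eta_0^\top$ thus has absolute value at most $3\psi+2/(n-1)$. Hence
$$
(n-1)D_0\le(C+1)^2(3n\psi+2). \tag{13}
$$

**Gronwall's lemma.** Take $\varepsilon=(\log n)/\sqrt n\le1$ in Lemma 3. Since $2m\ge n$, the event in that lemma has probability at least $1-n^2(C+1)^2e^{-\log^2n}$. Assume that it occurs. With $\Pi_t=\eta_t\eta_t^\top$,
$$
P_{uv}(X_t)-\Pi_t=P_{uv}(X_0)-\Pi_0+M_{uv}(t)+\int_0^t\big(\mathcal AP_{uv}(X_s)-\dot\Pi_s\big)\,ds .
$$
Take norms, average over $v$, apply Lemma 2, and maximise over $u$. For $t\le T$ this gives
$$
D_t\le D_0+4(C+1)^2(1+\kappa T)\varepsilon+\frac{4\kappa T}m+8\kappa\int_0^tD_s\,ds .
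$$
Now use Gronwall's lemma, (13) and $4(n-1)/m\le2(C+1)^2$:
$$
\begin{aligned}
(n-1)\sup_{t\le T}D_t&\le(C+1)^2\Big(3n\psi+2+4(1+\kappa T)\sqrt n\log n+2\kappa T\Big)e^{8\kappa T}\\
&\le3(C+1)^2\Big(n\psi+2(1+\kappa T)\sqrt n\log n\Big)e^{8\kappa T}.
\end{aligned}
$$
Together with (12), this proves Theorem B, and hence Theorem A. ∎

**Remark (the statement for $d=1$).** As printed, Theorem 1.2 of [8] leaves $\delta$ outside the factor $e^{216(\lambda+1)(C+1)T}$. This is a misprint. In Lemma 7.3 of [8], from which that theorem is deduced, the factor multiplies $\delta$ as well, and this is the version proved above.

The factor cannot be dropped. Take $d=1$, $C=4$, $\lambda=\frac12$ and $T=1$. Put one direct call on each link independently with probability $\frac12$. By Hoeffding's inequality, we can fix outcomes $X_0$ for which $\phi(X_0)\to0$ and the load distributions at all nodes tend uniformly to $\zeta_0=(\frac12,\frac12,0,0,0)$. These states have at most $2\lambda\binom n2$ calls.

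Let $\xi_0=(0,0,\frac12,\frac12,0)$, so that the printed bound is $n/2+o(n)$. Since $F_0(\zeta_0)=\frac14$ and $F_0(\xi_0)=0$, the corresponding solutions satisfy $\zeta_t(0)-\xi_t(0)>\frac12$ for some small fixed $t>0$. Theorem B, applied with $\zeta_0$, gives $f_{v,0}(X_t)=n\zeta_t(0)+o(n)$ with probability tending to 1. This contradicts the printed bound.
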